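\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Vector Polynomials and the Matrix Weight\\ of an Arbitrary Finite Reflection Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian form on polynomials with values in an irreducible module of a finite reflection group is studied, for every group, module and parameter. Its matrix weight is expressed as a contour integral with no undetermined constant. The determinant of the weight is evaluated as a product of gamma functions read off from the character table. The weight is shown to be integrable and positive-definite exactly when the form is positive-definite, and the semidefinite case is also settled. Two consequences are a uniform product formula for the Schur elements of Hecke algebras and the hypergeometric weight of the even dihedral groups with two parameters.
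\end{abstract}

\section{Introduction}

A finite reflection group $W$, an irreducible representation $\tau$ and a parameter $\kappa$ determine a standard module of the rational Cherednik algebra. This is a space of vector-valued polynomials, and it carries a bilinear form called the Gaussian form. Dunkl \cite{D14} treated the two-dimensional representations $\tau_\ell$ of $I_2(m)$ with one parameter. On the whole interval $|\kappa|<\ell/m$ of positivity he represented the form by a positive-definite matrix weight, and he computed the weight, its normalizing constant and its determinant. He had treated $B_2$ with two parameters in \cite{D13}. When $\dim\tau=1$ the constant is given by the Macdonald--Mehta integral \cite{Op,Et}.

The closest general result is due to Shelley-Abrahamson \cite{SA}. He proved that for all $W$, $\tau$, $\kappa$ the weight exists as a tempered distribution. For sufficiently small $\kappa$ it is a function, characterized up to a scalar by invariance under the braid group. The present paper gives a formula for this weight, evaluates the scalar, and finds the exact ranges of integrability and positivity. Thus the theorem of \cite{D14} is extended to all $W$ and $\tau$ and to unequal parameters.

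Section~\ref{s2} is algebraic and computes the Gram determinants of the form. The weight is constructed in Section~\ref{s3}, and its integrability is analyzed in Section~\ref{s4}. Section~\ref{s5} evaluates its determinant. Section~\ref{s6} concerns the remaining values of $\kappa$. Schur elements appear in Section~\ref{s7}, and Section~\ref{s8} works out the two-parameter dihedral case left aside in \cite{D14}.

Let $R$ be the root system of $W$, consisting of unit vectors which span $\R^N$. The positive roots are $R_+$, the reflections are $\sigma_\alpha$, and the open fundamental chamber is $\mathcal C$. The product $x\cdot y$ is extended bilinearly to $\C^N$. A point $z$ is \emph{regular} if $\alpha\cdot z\ne0$ for all $\alpha\in R$. The parameter is a $W$-invariant function $\kappa:R\to\C$. An irreducible representation $\mu$ has character $\chi_\mu$ and degree $n_\mu$, and the central element $Z=\sum_{\alpha\in R_+}\kappa_\alpha\sigma_\alpha$ acts on it by a scalar $\gamma(\mu)$. Fix $\tau$, realized by real orthogonal matrices, and write $\gamma=\gamma(\tau)$.

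The space $\PP$ of $\C^{n_\tau}$-valued polynomials has the action $(wf)(x)=\tau(w)f(w^{-1}x)$. Define
\[
\omega=\sum_i\omega_i\,dx_i=\sum_{\alpha\in R_+}\kappa_\alpha\tau(\sigma_\alpha)\,d\log(\alpha\cdot x),\qquad
\nabla_i=\partial_i+\omega_i,\qquad
\D_i=\nabla_i-\sum_{\alpha\in R_+}\frac{\kappa_\alpha\alpha_i}{\alpha\cdot x}\,\sigma_\alpha .
\]
The following facts are standard \cite{GGOR,ES}. The $\nabla_i$ commute. The Dunkl operators $\D_i$ commute and preserve $\PP$. The form $\langle pu,g\rangle=u^T(p(\D)g)(0)$, for scalar $p$ and $u\in\C^{n_\tau}$, is symmetric and $W$-invariant, and its radical is the largest proper submodule of $\PP$. With $\Delta=\sum_i\D_i^2$ the Gaussian form is
\[
\langle f,g\rangle_G=\langle e^{\Delta/2}f,e^{\Delta/2}g\rangle .
\]
It has the same radical. Since $[\Delta,x_i]=2\D_i$, it is a solution $B$ of
\begin{equation}\label{char}
B(x_if,g)=B(f,x_ig)=B(\D_if,g)+B(f,\D_ig).
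\end{equation}
By induction on the degree, a solution of \eqref{char} is determined by its values on constants. Positivity always refers to real $\kappa$ and real polynomials, and it means the same for both forms.

Here is the formula for the weight. Suppose that the segment from $z$ to $z'$ in $\C^N$ consists of regular points. Let $L$ be an invertible matrix solution of
\begin{equation}\label{KZ}
dL=L\omega
\end{equation}
near this segment, and put
\[
\Phi(z,z')=L(z)^{-1}L(z'),\qquad S(z,z')=\Phi(z,z')^T\Phi(z,z').
\]
These matrices do not depend on the choice of $L$. For regular $x\in\R^N$ define
\begin{equation}\label{K}
K_\kappa(x)=\frac1{(2\pi)^N}\int_{\R^N}S(x+\ii y,x)\,e^{(x+\ii y)\cdot(x+\ii y)/2}\,dy .
\end{equation}

Let $E$ be the exponent of $W$, which is even. For $k\ge1$ and irreducible $\mu$ set
\[
\lambda_\mu=\gamma(\tau)-\gamma(\mu),\qquad
e_{k,\mu}=\frac{n_\mu}{|W|}\sum_{w\in W}\tr(w^k)\,\chi_\tau(w)\chi_\mu(w),
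\]
where the trace is taken on $\R^N$. The $\lambda_\mu$ are linear in $\kappa$, and the $e_{k,\mu}$ are integers with period $E$ in $k$. Define
\begin{equation}\label{c}
c(\kappa)=E^{-n_\tau\gamma}\prod_{k=1}^{E}\prod_\mu
\left(\frac{\Gamma(k/E)}{\Gamma((k+\lambda_\mu)/E)}\right)^{e_{k,\mu}} .
\end{equation}
For a set $J$ of simple roots let $Z_J$ be the part of $Z$ coming from the roots in the span of $J$. For real $\kappa$ let $m_J(\kappa)$ be the least eigenvalue of $\tau(Z_J)$. Two open convex polyhedra of real parameters, both containing $0$, are defined by
\begin{align*}
\Omega&=\{\kappa:\ |J|+2m_J(\kappa)>0\text{ for all }J\ne\varnothing\},\\
\Pi&=\{\kappa:\ k+\lambda_\mu>0\text{ whenever }1\le k\le E,\ e_{k,\mu}\ne0\}.
\end{align*}

\begin{theorem}\label{main}
For regular $x$ the integral \eqref{K} converges and is entire in $\kappa$.
\begin{enumerate}
\item[\rm1)] If $\operatorname{Re}\kappa\in\Omega$ then $K_\kappa$ is locally integrable on $\R^N$ and
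\begin{equation}\label{rep}
\langle f,g\rangle_G=\int_{\R^N}f(x)^TK_\kappa(x)g(x)\,e^{-|x|^2/2}dx,\qquad f,g\in\PP .
\end{equation}
\item[\rm2)] The function $c$ is entire, and for all $\kappa$
\begin{equation}\label{det}
\det K_\kappa(x)=(2\pi)^{-Nn_\tau/2}\,c(\kappa)\prod_{\alpha\in R_+}|\alpha\cdot x|^{2\kappa_\alpha\chi_\tau(\sigma_\alpha)} .
\end{equation}
\item[\rm3)] One has $\Pi\subset\Omega$. For real $\kappa$ the following are equivalent: the form is positive-definite; $\kappa\in\Pi$; the function $K_\kappa$ is positive-definite and locally integrable on $\R^N$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{SA} states that there is a unique family $\KK_\kappa$ of matrix-valued tempered distributions, entire in $\kappa$, for which \eqref{rep} holds for all $\kappa$. (The parameter used there is $-\kappa$.) We need this only for the next result. A \emph{stratum} is the set of points of $\R^N$ with a given stabilizer.

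\begin{theorem}\label{sharp}
Let $\kappa$ be real.
\begin{enumerate}
\item[\rm1)] The form is nondegenerate if and only if $c(\kappa)\neq0$. In that case $\KK_\kappa$ is a locally integrable function if and only if $\kappa\in\Omega$.
\item[\rm2)] If the form is positive-semidefinite then $\KK_\kappa$ is a positive matrix measure, concentrated on one $W$-orbit of strata, with a real-analytic density for Lebesgue measure on these strata. In particular, if $K_\kappa\not\equiv0$ then $K_\kappa$ is locally integrable and \eqref{rep} holds.
\end{enumerate}
\end{theorem}

\section{The bilinear form on homogeneous polynomials}\label{s2}

Let $\PP_n$ be the homogeneous component of degree $n$. Its dimension is $n_\tau p_n$, where $p_n=\binom{n+N-1}{N-1}$. Let $D_n(\kappa)$ be the Gram determinant of $\langle\cdot,\cdot\rangle$ on $\PP_n$ divided by its value at $\kappa=0$, with $D_n=1$ for $n\le0$. Put
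\[
\rho_k(\kappa)=\prod_\mu\Big(1+\frac{\lambda_\mu}{k}\Big)^{e_{k,\mu}} .
\]
We use the Dunkl--de Rham complex of \cite{DO}. Its vector-valued version, including identity \eqref{hom} below, is in \cite{GJ}. Euler characteristics were used for a similar purpose, for algebraic groups, in \cite{AK}.

\begin{proposition}\label{gram}
For $k,n\ge1$
\[
\rho_k=\prod_{j=0}^ND_{k-j}^{(-1)^j\binom Nj},\qquad D_n=\prod_{k=1}^n\rho_k^{\,p_{n-k}} .
\]
\end{proposition}

\begin{proof}
Define $G$ by $\langle f,g\rangle=\langle f,Gg\rangle_{\kappa=0}$. Then $G$ preserves degrees, commutes with $W$, satisfies $G\D_i=\partial_iG$, and has determinant $D_n$ on $\PP_n$. It suffices to prove the formulae for $\kappa$ near $0$.

Let $\epsilon_i$, $\iota_i$ be exterior and interior multiplication on $\Lambda\C^N$, and put $\mathsf d_\kappa=\sum\D_i\otimes\epsilon_i$, $\iota=\sum x_i\otimes\iota_i$. We have
\[
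\sum_ix_i\D_i=\sum_ix_i\partial_i+\gamma-Z,\qquad
[\D_i,x_l]=\delta_{il}+2\sum_{\alpha\in R_+}\kappa_\alpha\alpha_i\alpha_l\sigma_\alpha ,
\]
and $2\sum_{i,l}\alpha_i\alpha_l\epsilon_i\iota_l=1-\sigma_\alpha$ on $\Lambda\C^N$. Fix $k$ and $\mu$, and let $C^j$ be the $\mu$-isotypic component of $\PP_{k-j}\otimes\Lambda^j\C^N$. On $C^j$ these relations give
\begin{equation}\label{hom}
\mathsf d_\kappa\iota+\iota\mathsf d_\kappa=\sum_ix_i\D_i\otimes1+\sum_{i,l}[\D_i,x_l]\otimes\epsilon_i\iota_l=k+\lambda_\mu .
\end{equation}
The case $\kappa=0$ shows that $B^j:=\iota C^{j+1}$ is the kernel of $\iota$ on $C^j$. So $\dim C^j=b_j+b_{j-1}$, where $b_j=\dim B^j$.

Define $U_\kappa:B^j\oplus B^{j-1}\to C^j$ by $U_\kappa(a,b)=a+\mathsf d_\kappa b$. Since $\iota U_\kappa(a,b)=(k+\lambda_\mu)b$, the map $U_0$ is bijective, and $U_0^{-1}U_\kappa$ is block triangular with determinant $(1+\lambda_\mu/k)^{b_{j-1}}$. Let $g_j:B^j\to B^j$ be $G$ followed by the projection along $\mathsf d_0B^{j-1}$. Then $G\mathsf d_\kappa b=\mathsf d_0Gb=\mathsf d_0g_{j-1}b$ for $b\in B^{j-1}$. Hence $U_0^{-1}GU_\kappa$ is block triangular with diagonal blocks $g_j$, $g_{j-1}$, and
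\[
\det(G|_{C^j})\,(1+\lambda_\mu/k)^{b_{j-1}}=\det g_j\,\det g_{j-1}.
\]
In the alternating product over $j$ the right sides cancel. Thus $\prod_j\det(G|_{C^j})^{(-1)^j}$ is the power of $1+\lambda_\mu/k$ with exponent
\[
\sum_j(-1)^jb_j=\sum_j(-1)^{j-1}j\dim C^j .
\]
This equals $e_{k,\mu}$, by Newton's identity $\tr(w^k)=\sum_j(-1)^{j-1}j\,\tr(w|_{\mathrm{Sym}^{k-j}})\tr(w|_{\Lambda^j})$. The product over $\mu$ gives the first formula. The second follows from $\sum p_nt^n=(1-t)^{-N}$.
\end{proof}

The range of positivity was found for symmetric and dihedral groups in \cite{ES}, and for the classical types in \cite{Gr}. It has the following uniform description.

\begin{proposition}\label{pos}
The form is positive-definite if and only if $\kappa\in\Pi$.
\end{proposition}

\begin{proof}
Suppose the form is positive-definite and $e_{k,\mu}\ne0$. Then some $B^j\neq0$, so there is a real $a\in C^{j+1}$ with $\iota a\ne0$. The operators $\mathsf d_\kappa$ and $\iota$ are adjoint, so \eqref{hom} gives $(k+\lambda_\mu)\|a\|^2=\|\iota a\|^2+\|\mathsf d_\kappa a\|^2>0$. Conversely let $\kappa\in\Pi$. By Proposition~\ref{gram} and the periodicity of $e_{k,\mu}$, no $D_n$ vanishes on the segment from $0$ to $\kappa$. Hence the form stays positive-definite along it.
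\end{proof}

Let $l_k$ be the linear part of $\log\rho_k$ at $\kappa=0$, and let $\gamma_0$ be Euler's constant.

\begin{lemma}\label{prod}
For $\kappa$ near $0$
\[
\log c(\kappa)=n_\tau\gamma\,(\gamma_0+\log2)+\sum_{k=1}^\infty(\log\rho_k-l_k).
\]
At any $\kappa$ where the form is nondegenerate, $c$ is holomorphic and nonzero.
\end{lemma}

\begin{proof}
Evaluating the virtual character $\tr(w^k)\chi_\tau(w)$ on $\gamma-Z$ gives
\[
kl_k=\sum_\mu e_{k,\mu}\lambda_\mu=\sum_{\alpha\in R_+}\kappa_\alpha\chi_\tau(\sigma_\alpha)\big(N-\tr\sigma_\alpha^k\big)=\big(1-(-1)^k\big)n_\tau\gamma .
\]
For each positive integer $s$ the functional equation of $\Gamma$ gives
\[
c(\kappa)=\prod_{k=1}^{sE}\rho_k\times E^{-n_\tau\gamma}\prod_{k=1}^E\prod_\mu
\left(\frac{\Gamma(s+k/E)}{\Gamma(s+(k+\lambda_\mu)/E)}\right)^{e_{k,\mu}} .
\]
The factor following $\times$ is asymptotic to $(sE)^{-n_\tau\gamma}$ as $s\to\infty$. The first claim follows, because $\log\rho_k-l_k=O(k^{-2})$ and $\sum_{k\le n}(1-(-1)^k)/k-\log n\to\gamma_0+\log2$. For the second claim take $s$ large and use the first formula of Proposition~\ref{gram}.
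\end{proof}

\section{The Gaussian kernel}\label{s3}

The form $\omega$ is $W$-equivariant and invariant under complex dilations. Therefore
\begin{equation}\label{sym}
S(wz,wz')=\tau(w)S(z,z')\tau(w)^{-1},\qquad S(uz,uz')=S(z,z'),\quad u\in\C\setminus\{0\}.
\end{equation}
Also $S$ is holomorphic in $z,z'$ and entire in $\kappa$.

\begin{lemma}\label{bound}
If $|\alpha\cdot\zeta|\ge r_\alpha>0$ for all $\alpha\in R_+$ and all $\zeta$ on the segment $[z,z']$, then
\[
\|S(z,z')\|\le\prod_{\alpha\in R_+}\big(1+2|z-z'|/r_\alpha\big)^{4|\kappa_\alpha|}.
\]
\end{lemma}

\begin{proof}
By Gronwall's inequality $\|\Phi\|\le\exp\sum|\kappa_\alpha|\int|d\log(\alpha\cdot\zeta)|$. The numbers $\alpha\cdot\zeta$ fill a segment in $\C$. At distance $s$ from its point nearest to $0$ one has $|\alpha\cdot\zeta|^2\ge r_\alpha^2+s^2$. So the integral is at most $2\operatorname{arsinh}(|z-z'|/r_\alpha)\le2\log(1+2|z-z'|/r_\alpha)$.
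\end{proof}

In \eqref{K} we can take $r_\alpha=|\alpha\cdot x|$, so the integral converges and is entire in $\kappa$. The matrix $K_\kappa$ is symmetric, and it is real for real $\kappa$ (replace $y$ by $-y$). By \eqref{sym}
\[
K_\kappa(wx)=\tau(w)K_\kappa(x)\tau(w)^{-1},\qquad K_\kappa(-x)=K_\kappa(x).
\]
By Cauchy's theorem the contour $x+\ii\R^N$ may be moved to $\xi+\ii\R^N$, for any $\xi$ in the chamber of $x$. So if $L$ is an invertible solution of \eqref{KZ} on $\mathcal C+\ii\R^N$, then on $\mathcal C$
\begin{equation}\label{LML}
K_\kappa=L^TML,\qquad M=\frac1{(2\pi)^N}\int_{\R^N}\big(LL^T\big)^{-1}(\xi+\ii y)\,e^{(\xi+\ii y)\cdot(\xi+\ii y)/2}dy ,
\end{equation}
with $M$ constant. Since $\sum x_i\omega_i=\gamma I$, the matrices $L$ and $K_\kappa$ are positively homogeneous of degrees $\gamma$ and $2\gamma$. Note that $K_0=(2\pi)^{-N/2}I$. For $N=1$ formula \eqref{LML} is Hankel's integral for $1/\Gamma$.

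Call $\kappa$ \emph{small} if $\beta:=4\sum_{\alpha\in R_+}|\kappa_\alpha|<1$. Let $x,y$ be real and regular, and let $0\le s,s'\le1$. Lemma~\ref{bound} with $r_\alpha=\frac12\min(|\alpha\cdot x|,|\alpha\cdot y|)$ gives
\begin{equation}\label{dom}
\|S(sx+\ii y,x+\ii s'y)\|\le\prod_{\alpha\in R_+}\left(\frac{5(|x|+|y|)^2}{|\alpha\cdot x|\,|\alpha\cdot y|}\right)^{4|\kappa_\alpha|}.
\end{equation}
For small $\kappa$ the right side is integrable against a polynomial times a Gaussian, in $x$, in $y$, or in both, because $\prod_\alpha|\alpha\cdot x|^{-4|\kappa_\alpha|}\le\sum_\alpha|\alpha\cdot x|^{-\beta}$. Taking $\xi=sx$ and $s\to0$ we obtain
\begin{equation}\label{small}
K_\kappa(x)=\frac1{(2\pi)^N}\int_{\R^N}S(\ii y,x)\,e^{-|y|^2/2}dy\qquad(\kappa\text{ small}).
\end{equation}

\begin{proposition}\label{contra}
For small $\kappa$ the right side $B(f,g)$ of \eqref{rep} satisfies \eqref{char}.
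\end{proposition}

\begin{proof}
For regular $y$, and rational vector functions $f,g$ with poles only on the hyperplanes $\alpha\cdot z=0$, define
\[
B_y(f,g)=\int_{\R^N}f(z)^TS(\ii y,z)g(z)\,e^{-z\cdot z/2}dx,\qquad z=x+\ii s'y,\quad s'>0 .
\]
By Cauchy's theorem this does not depend on $s'$. For polynomials, \eqref{dom} permits $s'\to0$. Then \eqref{small} and Fubini's theorem give
\[
B=\frac1{(2\pi)^N|W|}\int_{\R^N}\widetilde B_y\,e^{-|y|^2/2}dy,\qquad\widetilde B_y:=\sum_{w\in W}B_{wy}.
\]
The matrices $\omega_i$ are symmetric, so $\partial_{z_i}S(\ii y,z)=\omega_iS+S\omega_i$. The contour meets no singularity, and integration by parts shows
\[
\widetilde B_y(x_if,g)=\widetilde B_y(\nabla_if,g)+\widetilde B_y(f,\nabla_ig).
\]
By \eqref{sym} we have $B_{wy}(wf,wg)=B_y(f,g)$, so $\widetilde B_y$ is $W$-invariant. Thus $\sigma_\alpha$ and multiplication by $(\alpha\cdot x)^{-1}$ are both symmetric for $\widetilde B_y$. They anticommute, so their product is skew-symmetric. Hence $\nabla_i$ can be replaced by $\D_i$ in the last identity. Now integrate over $y$.
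\end{proof}

\begin{proposition}\label{mass}
For small $\kappa$ one has $\int_{\R^N}K_\kappa(x)e^{-|x|^2/2}dx=I$. Consequently \eqref{rep} holds.
\end{proposition}

\begin{proof}
For regular $\zeta=x+\ii y\in\C^N$ put
\[
F_\zeta(u)=S(\zeta-u\bar\zeta,\zeta+u\bar\zeta),\qquad u_\alpha=\frac{\alpha\cdot\zeta}{\alpha\cdot\bar\zeta}.
\]
Then $|u_\alpha|=1$. For $|u|\le1$ and $-1\le t\le1$
\[
|\alpha\cdot(\zeta+tu\bar\zeta)|=|\alpha\cdot\zeta|\,|u_\alpha+tu|\ge\tfrac12|\alpha\cdot\zeta|\min_\pm|u\pm u_\alpha| .
\]
So $F_\zeta$ is holomorphic on the closed unit disc except at the points $\pm u_\alpha$. By Lemma~\ref{bound} it is $O(r^{-\beta})$ at distance $r$ from this finite set. As $\beta<1$, Cauchy's formula on the circle with small indentations shows that the mean of $F_\zeta$ over $|u|=1$ is $F_\zeta(0)=I$.

By \eqref{sym} we have $F_\zeta(1)=S(\ii y,x)$ and $F_{e^{\ii\theta}\zeta}(1)=F_\zeta(e^{-2\ii\theta})$. The Gaussian measure on $\C^N$ is invariant under $\zeta\mapsto e^{\ii\theta}\zeta$. So \eqref{small} gives, for every $\theta$,
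\[
\int_{\R^N}K_\kappa(x)e^{-|x|^2/2}dx=\frac1{(2\pi)^N}\int_{\C^N}F_\zeta(e^{-2\ii\theta})\,e^{-|\zeta|^2/2}dx\,dy .
\]
Averaging over $\theta$, which is justified by \eqref{dom}, gives $I$. Both sides of \eqref{rep} therefore satisfy \eqref{char} and agree on constants.
\end{proof}

\section{Integrability of the kernel}\label{s4}

Let $y_1,\dots,y_N$ be the values of the simple roots at $x$, and let $\mathcal Q\subset\mathcal C$ be the cube $0<y_j\le1$. Normalize $L$ by $L=I$ at $y=(1,\dots,1)$. In this section $\|\cdot\|$ is the Hilbert--Schmidt norm. The coordinates below are the nested-set coordinates of \cite{DP}.

\begin{lemma}\label{int}
If $\operatorname{Re}\kappa\in\Omega$ then $\|L\|^2$ has an integrable majorant on $\mathcal Q$, locally uniformly in $\kappa$. For $\kappa$ near $0$ the same holds for $\|L\|^4$ and $\|L^{-1}\|^4$. If $\kappa$ is real and $\kappa\notin\Omega$ then $\int_{\mathcal Q}\|L\|^2=\infty$.
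\end{lemma}

\begin{proof}
The cube is the union of $N!$ sectors, one for each numbering of the simple roots. On the sector $y_1\le\dots\le y_N$ put $y_j=t_jt_{j+1}\cdots t_N$, with $t\in(0,1]^N$. Then $dy=\prod t_j^{j-1}dt$. If $j$ is the largest index in the support of $\alpha\in R_+$, then $\alpha\cdot x$ is $y_j$ times a polynomial in $t$ which is positive on $[0,1]^N$. Let $J(j)$ consist of the first $j$ simple roots. Then \eqref{KZ} becomes
\[
t_j\partial_{t_j}L=L\big(\tau(Z_{J(j)})+t_jA_j(t)\big),
\]
with $A_j$ analytic on $[0,1]^N$. Put $m_j=m_{J(j)}(\operatorname{Re}\kappa)$. The Hermitian part of $\tau(Z_{J(j)})$ is at least $m_jI$, so $t_j\partial_{t_j}\log\|L\|\ge m_j-Ct_j$. Integrating from $(1,\dots,1)$, one variable at a time, gives
\[
\|L\|\le C'\prod_jt_j^{m_j},
\]
with $C'$ locally bounded in $\kappa$. This proves the first assertion. It also proves the second, since $(L^{-1})^T$ is the solution for $-\kappa$.

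Now let $\kappa\notin\Omega$ be real. Choose the numbering so that $j+2m_j\le0$ for some $j$, and fix the $t_k$ with $k\ne j$. The system $t_j\partial_{t_j}v=-(\tau(Z_{J(j)})+t_jA_j)v$ has largest exponent $-m_j$ at $t_j=0$. So it has a Frobenius solution $v=t_j^{-m_j}(v_0+O(t_j))$ with $v_0\ne0$. The vector $Lv$ is nonzero and independent of $t_j$, so $\|L\|\ge C''t_j^{m_j}$ near $0$, with $C''>0$. Hence $\int_0^1\|L\|^2t_j^{j-1}dt_j=\infty$ for all values of the other variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
By \eqref{LML}, Lemma~\ref{int} and homogeneity, the integral in \eqref{rep} converges absolutely and is holomorphic on the convex set $\operatorname{Re}\kappa\in\Omega$. The left side is a polynomial in $\kappa$. The two sides agree near $0$ by Proposition~\ref{mass}.
\end{proof}

\section{The normalizing constant}\label{s5}

The determinant of $K_\kappa$ will be obtained as a limit of Gram determinants. This needs a version of Szeg\H{o}'s first limit theorem on the unit sphere $\mathbb S$. Such versions are well known, and we include a proof because the weight is unbounded. Integrals over $\mathbb S$ use the invariant probability measure. For a matrix function $A$ on $\mathbb S$ let $A_n$ be the matrix of the form $\int_{\mathbb S}f^TAg$ in a real basis of $\PP_n$ which is orthonormal for $\int_{\mathbb S}f^Tg$.

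\begin{lemma}\label{szego}
Suppose that $A$ is real, even and positive-definite almost everywhere, and that $A,A^{-1}\in L^2(\mathbb S)$. Then $p_n^{-1}\log\det A_n\to\int_{\mathbb S}\log\det A$.
\end{lemma}

\begin{proof}
Let $P_n$ be the orthogonal projection of $L^2(\mathbb S)$ onto the restrictions of scalar homogeneous polynomials of degree $n$. Its kernel satisfies $P_n(x,x)=p_n$. If $f$ is a unit eigenvector of $A_n$ with eigenvalue $\lambda$, Jensen's inequality gives $\log\lambda\ge\int f^T(\log A)f$. Summing over an eigenbasis we get
\[
p_n^{-1}\log\det A_n-\int_{\mathbb S}\log\det A\ge0 .
\]
The same holds for $A^{-1}$. Since $\log t\le t-1$, the sum of these two nonnegative quantities is at most
\begin{equation}\label{defect}
p_n^{-1}\tr\big(A_n(A^{-1})_n\big)-n_\tau=\int_{\mathbb S}\tr\big(A\,\mathcal B_n(A^{-1})\big)-n_\tau .
\end{equation}
Here $\mathcal B_n$ is the operator with kernel $P_n(x,y)^2/p_n$, applied to each entry. The kernel is symmetric and nonnegative with integral $1$, so $\mathcal B_n$ is a contraction of $L^2(\mathbb S)$.

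Let $q$ be a real homogeneous polynomial of degree $2k$. Then $\int q\,(q-\mathcal B_nq)$ is $p_n^{-1}$ times the squared Hilbert--Schmidt norm of
\[
(1-P_n)qP_n=(P_{n+2k}-P_n)qP_n .
\]
This operator has norm at most $\sup|q|$ and rank at most $p_{n+2k}-p_n=o(p_n)$. Hence $\int q\,\mathcal B_nq\to\int q^2$, and so $\mathcal B_nq\to q$ in $L^2$. These $q$ are dense among even functions. Thus \eqref{defect} tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
By \eqref{LML} and $d\log\det L=\tr\omega$, formula \eqref{det} holds with some entire function $\tilde c$ in place of $c$, and $\tilde c(0)=1$. It suffices to show that $\tilde c=c$ for real $\kappa$ near $0$. For such $\kappa$ the form is positive-definite. Also $A=(2\pi)^{N/2}K_\kappa$ satisfies the hypotheses of Lemma~\ref{szego}, by Lemma~\ref{int} and the continuity of $M$ in $\kappa$.

Let $\mathcal H_l=\PP_l\cap\ker\Delta$ and $\nu=N/2+\gamma$. The operator $\Delta$ is adjoint to $|x|^2$, and $[\Delta,|x|^2]=4(\sum x_i\partial_i+\nu)$. Hence $\PP_n=\bigoplus_j|x|^{2j}\mathcal H_{n-2j}$ is an orthogonal decomposition, with dimensions independent of $\kappa$, and
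\[
\langle|x|^{2j}h,|x|^{2j}h'\rangle=4^jj!\,(l+\nu)_j\langle h,h'\rangle,\qquad h,h'\in\mathcal H_l .
\]
On harmonic polynomials the forms $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_G$ coincide. Write \eqref{rep} in polar coordinates. It follows that the decomposition is also orthogonal for $\int_{\mathbb S}f^TAg$, and that on the $j$-th summand
\[
\langle f,g\rangle=2^{n+\gamma}j!\,\frac{\Gamma(n-j+\nu)}{\Gamma(N/2)}\int_{\mathbb S}f^TAg .
\]
Since $n-j\ge n/2$, the ratio of this factor to its value at $\kappa=0$ is $(2n-2j)^\gamma(1+O(1/n))$, uniformly in $j$. Take determinants and apply Lemma~\ref{szego}. The result is
\[
p_n^{-1}\log D_n=\log\tilde c(\kappa)+(\text{a linear function of }\kappa\text{, depending on }n)+o(1).
\]
On the other hand $p_{n-k}/p_n\le1$ and $p_{n-k}/p_n\to1$. So Proposition~\ref{gram} and dominated convergence give
\[
p_n^{-1}\log D_n=\sum_{k=1}^\infty(\log\rho_k-l_k)+\sum_{k=1}^n\frac{p_{n-k}}{p_n}\,l_k+o(1).
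\]
By Lemma~\ref{prod} the difference $\log\tilde c-\log c$ is a pointwise limit of linear functions near $0$. Hence it is linear.

It remains to compare derivatives. Differentiate $\int\tr K_{t\kappa}\,e^{-|x|^2/2}dx=n_\tau$ at $t=0$. At that point $\partial_t\tr K_{t\kappa}=(2\pi)^{-N/2}\partial_t\log\det K_{t\kappa}$. The mean of $\log|\alpha\cdot x|$ for the standard Gaussian measure is $-\frac12(\gamma_0+\log2)$, and $\sum\kappa_\alpha\chi_\tau(\sigma_\alpha)=n_\tau\gamma$. Therefore
\[
\partial_t\log\tilde c(t\kappa)\big|_{t=0}=n_\tau\gamma\,(\gamma_0+\log2).
\]
By Lemma~\ref{prod} this is also the derivative of $\log c(t\kappa)$. So $\tilde c=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Suppose that $K_\kappa$ is positive-definite and locally integrable. Then $M>0$, so $\|L\|^2$ is integrable on $\mathcal Q$, and $\kappa\in\Omega$ by Lemma~\ref{int}. By \eqref{rep} the form is positive-definite, which is equivalent to $\kappa\in\Pi$ by Proposition~\ref{pos}.

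Conversely let $\kappa\in\Pi$. By \eqref{c} we have $c(t\kappa)>0$ for $0\le t\le1$. So $K_{t\kappa}$ is positive-definite for these $t$, by \eqref{det} and continuity. Let $t_0=\sup\{t\le1:t\kappa\in\Omega\}$. For $0\le t<t_0$ we have $\int\tr K_{t\kappa}\,e^{-|x|^2/2}dx=n_\tau$. By Fatou's lemma $K_{t_0\kappa}$ is locally integrable, and the previous paragraph gives $t_0\kappa\in\Omega$. Since $\Omega$ is open, $t_0=1$.
\end{proof}

\section{Other values of the parameter}\label{s6}

Polynomials times a fixed Gaussian are dense in the Schwartz space, so \eqref{rep} determines a tempered distribution uniquely. Thus $\KK_\kappa=K_\kappa$ for $\operatorname{Re}\kappa\in\Omega$. By analytic continuation, $\KK_\kappa=K_\kappa$ on the regular set for every $\kappa$.

Fix a real $\kappa$, and write $\KK=\KK_\kappa$ and $[\phi,\psi]=\int\phi^T\KK\psi$. This form is symmetric and $W$-invariant. By \eqref{char} each $\D_i$ is skew-symmetric for it on the functions $fe^{-|x|^2/4}$, and hence on all Schwartz functions. We study $\KK$ near a nonregular point $b$, using an analytic form of the restriction functor of Bezrukavnikov and Etingof \cite{BE}.

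Let $W_b$ be the stabilizer of $b$, let $R_b=\{\alpha\in R_+:\alpha\cdot b=0\}$, and put $Z_b=\sum_{\alpha\in R_b}\kappa_\alpha\sigma_\alpha$. Choose orthonormal coordinates $x=(x',x'')$, $x'=(x_1,\dots,x_r)$, so that $Y=\{x'=0\}$ is the fixed space of $W_b$. Let $U$ be a small neighborhood of $b$ which is a product of two balls. On $U$ consider
\[
\D_i^b=\nabla_i-\sum_{\alpha\in R_b}\frac{\kappa_\alpha\alpha_i}{\alpha\cdot x}\sigma_\alpha,\qquad
h=\sum_{i\le r}x_i\nabla_i+\frac r2 .
\]
These operators preserve smooth functions and analytic functions, and
\begin{equation}\label{h}
h=\sum_{i\le r}x_i\D_i^b+Z_b+\frac r2=\frac12\sum_{i\le r}\big(x_i\D_i^b+\D_i^bx_i\big).
\end{equation}
If $\phi$ is supported in $U$ then $\D_i\phi=\D_i^b\phi$ on $U$. So $\D_i^b$ and $h$ are skew-symmetric whenever one argument has compact support in $U$. For $i>r$ we have $\D^b_i=\nabla_i$. For $i\le r$ the operators $x_i$ and $\D_i^b$ raise and lower the eigenvalues of $h$ by $1$.

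Let $\MM$ be the space of real-analytic germs $\phi$ at $b$ with $\nabla_i\phi=0$ for all $i>r$. It is stable under $W_b$, $h$, and $x_i$, $\D_i^b$ for $i\le r$. Let $\MM_a$ be the generalized eigenspace of $h$ in $\MM$ for the eigenvalue $a$. Let $a_1,\dots,a_{n_\tau}$ be the eigenvalues of $\tau(Z_b)+r/2$.

\begin{lemma}\label{local}
There are $\psi_j\in\MM_{a_j}$ whose values at $b$ are linearly independent. The functions $(x')^\beta\psi_j$ with $|\beta|+a_j=a$ form a basis of $\MM_a$.

If $\KK$ is a measure, $\phi\in\MM_a$ and $\psi\in\MM_{a'}$, then the measure $\phi^T\KK\psi$ on $U$ is invariant under translation along $Y$. It gives no mass to $Y$ if $a+a'>0$, is concentrated on $Y$ if $a+a'=0$, and vanishes if $a+a'<0$.
\end{lemma}

\begin{proof}
For $i>r$ the $\nabla_i$ commute and have analytic coefficients on $U$. So restriction to the slice $x''=b''$ identifies $\MM$ with all analytic germs in $x'$. On the slice
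\[
h=\sum_{i\le r}x_i\partial_i+\tau(Z_b)+\frac r2+A(x'),
\]
with $A$ analytic and $A(0)=0$. For fixed $a$ and large $n$, the operator $h-a$ is bijective on the germs vanishing to order $n$. Indeed one solves degree by degree, and the usual majorant for a regular singular point gives convergence. Hence $\MM_a$ is isomorphic to the generalized eigenspace in the quotient by these germs, where $h$ is triangular. This gives the $\psi_j$ and the dimension of $\MM_a$, and the basis follows. We shrink $U$ so that the matrix $\Psi$ with columns $\psi_j$ is analytic and invertible on $U$.

For $i>r$ the skew-symmetry of $\nabla_i$ gives $\partial_i(\phi^T\KK\psi)=0$. For a scalar test function $\eta$ and $0<\varepsilon\le1$ put $\eta_\varepsilon(x)=\eta(x'/\varepsilon,x'')$. The skew-symmetry of $h$ gives
\[
\varepsilon\partial_\varepsilon[\eta_\varepsilon\phi,\psi]=[\eta_\varepsilon h\phi,\psi]+[\eta_\varepsilon\phi,h\psi].
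\]
Hence $[\eta_\varepsilon\phi,\psi]$ is $\varepsilon^{a+a'}$ times a polynomial in $\log\varepsilon$. As $\varepsilon\to0$ it converges to $\int_Y\eta\,\phi^T\KK\psi$. If $a+a'>0$ the limit is zero. If $a+a'=0$ the polynomial is constant, and if $a+a'<0$ it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
If the form is nondegenerate then $c(\kappa)\ne0$ by Lemma~\ref{prod}. If $f\ne0$ lies in the radical then $\KK f=0$, so $c(\kappa)=0$ by \eqref{det}.

It remains to show that $\det K_\kappa=0$ whenever $\KK$ is locally integrable and $\kappa\notin\Omega$. In this case we can choose $b$ with $a:=\min a_j\le0$. Take $\psi=\psi_j$ with $a_j=a$. Then $\D_i^b\psi\in\MM_{a-1}=0$ for $i\le r$. Evaluation at $b$ is injective on $\MM_a$, so $h\psi=a\psi$. By \eqref{h} also $(Z_b+r/2)\psi=a\psi$.

We claim that $[\eta\phi,\psi]=0$ for all $a'$, all $\phi\in\MM_{a'}$ and all test functions $\eta=\theta(|x'|^2/2)\,\vartheta(x'')$ on $U$, with $\theta$ and $\vartheta$ smooth. For $a'=a$ this follows from Lemma~\ref{local}, because $Y$ is a null set. Let $a'>a$ and argue by induction on $a'$. Define $\tilde\eta$ by replacing $\theta(t)$ with $-\int_t^\infty\theta$, so that $\partial_i\tilde\eta=x_i\eta$ for $i\le r$. By skew-symmetry and \eqref{h},
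\[
0=\sum_{i\le r}\big[\D_i^b(\tilde\eta\,\D_i^b\phi),\psi\big]
=\big[\eta(h-Z_b-\tfrac r2)\phi,\psi\big]+\sum_{i\le r}\big[\tilde\eta\,(\D_i^b)^2\phi,\psi\big].
\]
The last sum vanishes by induction. The other term equals $[\eta(h-a)\phi,\psi]$, since $Z_b$ is symmetric. As $h-a$ is invertible on $\MM_{a'}$, the claim follows.

Apply the claim to all the functions $\phi=(x')^\beta\psi_l$. Polynomial approximation gives $\Psi^T\KK\psi=0$ on $U$. Hence $\det K_\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 2]
By density $[\phi,\phi]\ge0$ for all real test functions, so $\KK$ is a positive matrix measure. Consequently $\KK\psi$ vanishes on any Borel set on which $\psi^T\KK\psi$ vanishes. Choose a stratum $Y^\circ$ of least dimension among those which carry mass. If it is the regular set we are done. Otherwise let $Y$ be its closure, and let $\KK'$ be the restriction of $\KK$ to $WY^\circ$.

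Work near a point $b\in Y^\circ$. By Lemma~\ref{local}, $\Psi^T\KK'\Psi$ is a constant matrix times Lebesgue measure on $Y$. So $\KK'$ has an analytic density. For $i>r$ we have $\partial_i(\Psi^{-1}f)=\Psi^{-1}\nabla_if$, and therefore
\begin{equation}\label{tan}
\KK'f=0\quad\Longrightarrow\quad\KK'\D_i^bf=0\qquad(i>r).
\end{equation}
Let $\psi\in\MM_a$. The lemma also shows that $\KK\psi=0$ if $a<0$, that $\KK\psi=\KK'\psi$ if $a=0$, and that $\KK'\psi=0$ if $a>0$. We deduce that for every analytic $f$
\begin{equation}\label{nor}
\KK'\D_i^bf=0\qquad(i\le r).
\end{equation}
If $f=O(|x'|^2)$ then $\D_i^bf$ vanishes on $Y$. Also $\D_i^b$ commutes with functions of $x''$. By Taylor expansion of $\Psi^{-1}f$ in $x'$ we may therefore assume $f\in\MM_a$. Then $\psi=\D_i^bf\in\MM_{a-1}$, and only the case $a=1$ needs proof. Let $\eta$ be a $W_b$-invariant test function, so that $\partial_i\eta=0$ on $Y$. Then
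\[
[\psi,\eta\psi]=-[f,(\partial_i\eta)\psi+\eta\,\D_i^b\psi]=0,
\]
because $\KK\psi$ is concentrated on $Y$ and $\D_i^b\psi\in\MM_{-1}$. Hence $\KK\psi=0$, which proves \eqref{nor}.

Now let $\mathcal N=\{f\in\PP:\KK'f=0\}$. This proper subspace is stable under $W$ and under multiplication by scalar polynomials. Near $b$, the difference $\D_i-\D_i^b$ is a combination of reflections with analytic scalar coefficients. So $\mathcal N$ is stable under each $\D_i$, by \eqref{tan} and \eqref{nor}. Being a proper submodule, $\mathcal N$ lies in the radical.

Let $p$ be a real polynomial with real zero set $WY$. Then $pu\in\mathcal N$ for each constant vector $u$, and so $\int p^2e^{-|x|^2/2}\tr\KK=0$. Thus $\KK$ is concentrated on $WY$. The set $WY\setminus WY^\circ$ is a union of strata of lower dimension, so $\KK=\KK'$.
\end{proof}

\section{Opposite parameters and Schur elements}\label{s7}

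Let $L$ be any invertible solution of \eqref{KZ} on $\mathcal C$. Continue it into the tube $\R^N+\ii\mathcal C$, and from there to all regular real points by continuity. By equivariance there are constant matrices $T_w$ with
\[
L(wx)\tau(w)=T_wL(x),\qquad x\in\mathcal C .
\]
They give the monodromy representation of the braid group, which factors through the Hecke algebra \cite[Section 5]{GGOR}. That is, $T_{ww'}=T_wT_{w'}$ when the lengths add, and for a simple reflection $\sigma=\sigma_\alpha$
\[
(T_\sigma-q_\alpha)(T_\sigma+q_\alpha^{-1})=0,\qquad q_\alpha=e^{\ii\pi\kappa_\alpha}.
\]
The matrix $T_\sigma^2$ is the monodromy of $L$ around the corresponding wall. For $\kappa$ near $0$ the representation is an irreducible deformation of $\tau$. Its \emph{Schur element} $s_\tau(\kappa)$ is characterized by
\begin{equation}\label{schur}
\sum_wT_{w^{-1}}AT_w=s_\tau(\kappa)\,(\tr A)\,I
\end{equation}
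for all matrices $A$ \cite[Section 7.2]{GP}. Taking $A=I$ shows that $s_\tau$ extends to an entire function. For trivial $\tau$, Schur elements were related to the support of the irreducible quotient in \cite{GJ}. The next identity extends Euler's reflection formula, which is the case $N=1$.

\begin{theorem}\label{refl}
For all $\kappa$ and all regular $x$
\[
K_{-\kappa}(x)K_\kappa(x)=\frac{n_\tau}{(2\pi)^N|W|}\,e^{-\ii\pi\gamma}s_\tau(\kappa)\,I .
\]
Consequently
\[
\left(\frac{n_\tau}{|W|}\,e^{-\ii\pi\gamma}s_\tau(\kappa)\right)^{n_\tau}
=\prod_{k=1}^{E-1}\prod_\mu\left(\frac{\sin(\pi(k+\lambda_\mu)/E)}{\sin(\pi k/E)}\right)^{e_{k,\mu}} .
\]
\end{theorem}

\begin{proof}
We may take $\kappa$ near $0$. For $x,y\in\mathcal C$ we have $L(\ii y)=e^{\ii\pi\gamma/2}L(y)$, and so
\[
S(\ii w^{-1}y,x)=\tau(w)^TS(\ii y,wx)\tau(w)=e^{-\ii\pi\gamma}L(x)^TT_w^T\big(LL^T\big)^{-1}(y)\,T_wL(x).
\]
Splitting \eqref{small} into chambers gives
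\[
M=e^{-\ii\pi\gamma}\sum_wT_w^TXT_w,\qquad X=\frac1{(2\pi)^N}\int_{\mathcal C}\big(LL^T\big)^{-1}(y)\,e^{-|y|^2/2}dy .
\]
Pair each $w$ with $w\sigma$ and use the quadratic relation. This yields the boundary conditions
\begin{equation}\label{wall}
MT_\sigma=T_\sigma^TM\qquad(\sigma\text{ simple}).
\end{equation}
For $-\kappa$ use the solution $(L^{-1})^T$, whose monodromy matrices are $(T_w^{-1})^T$, and write $K_{-\kappa}=L^{-1}M'(L^{-1})^T$. Then \eqref{wall} for $-\kappa$ gives $M'T_w^T=T_{w^{-1}}M'$. By \eqref{schur}
\[
M'M=e^{-\ii\pi\gamma}\sum_wT_{w^{-1}}M'XT_w=e^{-\ii\pi\gamma}s_\tau(\kappa)\tr(M'X)\,I .
\]
By Proposition~\ref{mass}, $(2\pi)^N\tr(M'X)=\int_{\mathcal C}\tr K_{-\kappa}\,e^{-|y|^2/2}dy=n_\tau/|W|$. This proves the first formula.

Taking determinants shows that the left side of the second formula is $c(\kappa)c(-\kappa)$. In \eqref{c} the factors with $k=E$ equal $1$, since $e_{E,\mu}=0$ for $\mu\ne\tau$. Also $e_{E-k,\mu}=e_{k,\mu}$. Pair $k$ in $c(\kappa)$ with $E-k$ in $c(-\kappa)$ and use $\Gamma(u)\Gamma(1-u)=\pi/\sin\pi u$.
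\end{proof}

\section{Even dihedral groups}\label{s8}

Let $W=I_2(m)$ with $m$ even, and let $1\le\ell<m/2$. The reflection $\sigma_j$ in the line $\theta=\pi j/m$ has parameter $\kappa_0$ for even $j$ and $\kappa_1$ for odd $j$. For real $a,b$ write $\{a+\ii b\}=\left[\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right]$, and let $\tau(\sigma_j)=\{e^{2\pi\ii\ell j/m}\}$. Following the notation of \cite{D14}, put $\delta=\frac12-\frac\ell m$, $\phi=m\theta$ and $v=\sin^2\frac\phi2$. With $\kappa_\pm=\frac12(\kappa_0\pm\kappa_1)$ define
\begin{gather*}
f_1(\kappa)=v^{\kappa_0/2}(1-v)^{-\kappa_1/2}\,{}_2F_1\big(\kappa_-+\delta,\kappa_--\delta;\tfrac12+\kappa_0;v\big),\\
f_2(\kappa)=\frac{\kappa_-+\delta}{\frac12+\kappa_0}\,v^{(1+\kappa_0)/2}(1-v)^{(1-\kappa_1)/2}\,
{}_2F_1\big(1+\kappa_-+\delta,1+\kappa_--\delta;\tfrac32+\kappa_0;v\big),\\
F=\begin{bmatrix}f_1(\kappa)&f_2(\kappa)\\-f_2(-\kappa)&f_1(-\kappa)\end{bmatrix},\qquad
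L=F\begin{bmatrix}\cos\delta\phi&-\sin\delta\phi\\ \sin\delta\phi&\cos\delta\phi\end{bmatrix},\\
Q(\kappa)=\Gamma(\tfrac12+\delta+\kappa_+)\,\Gamma(\tfrac12-\delta+\kappa_+)\,\Gamma(\delta+\kappa_-)\,\Gamma(1-\delta+\kappa_-),\\
A(\kappa)=\frac{Q(0)\,\Gamma(\frac12-\kappa_0)}{2\pi\,Q(-\kappa)\,\Gamma(\frac12+\kappa_0)} .
\end{gather*}

\begin{proposition}
Here $\Omega$ is the square $|\kappa_0|,|\kappa_1|<\frac12$. For $\kappa\in\Omega$ and $0<\theta<\frac\pi m$
\[
K_\kappa=L^T\diag\big(A(\kappa),A(-\kappa)\big)L,\qquad
\det K_\kappa=\frac1{4\pi^2}\left(1-\frac{\sin^2\pi\kappa_+}{\cos^2\pi\delta}\right)\left(1-\frac{\sin^2\pi\kappa_-}{\sin^2\pi\delta}\right).
\]
The weight is positive-definite exactly when $|\kappa_+|<\ell/m$ and $|\kappa_-|<\delta$.
\end{proposition}

\begin{proof}
We have $\gamma=0$, which gives $\Omega$, and $E=m$. Only the four linear characters can have $\lambda_\mu\ne0$. Two of them have $\lambda_\mu=\pm m\kappa_+$, with $e_{k,\mu}=1$ for $k\equiv\pm\ell\pmod m$. The other two have $\lambda_\mu=\pm m\kappa_-$, with $e_{k,\mu}=1$ for $k\equiv\frac m2\pm\ell\pmod m$. Their remaining exponents vanish. This gives $\Pi$, and also
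\[
c(\kappa)=\frac{Q(0)^2}{Q(\kappa)Q(-\kappa)},
\]
which is the stated determinant.

For $n=m/2$ one has $\sum_{j=0}^{n-1}e^{2\pi\ii\ell j/n}\cot(\theta-\pi j/n)=ne^{\ii(2\ell-n)\theta}/\sin n\theta$ \cite[Section 4]{D14}. Applying this to the two classes of reflections gives
\[
\omega=\{e^{-2\ii\delta\phi}(p+\ii\kappa_-)\}\,d\phi,\qquad p=\tfrac12\big(\kappa_0\cot\tfrac\phi2+\kappa_1\tan\tfrac\phi2\big).
\]
So \eqref{KZ} says that each row $(g_1,g_2)$ of $F$ satisfies
\[
\partial_\phi g_1=pg_1+(\kappa_--\delta)g_2,\qquad\partial_\phi g_2=(\kappa_-+\delta)g_1-pg_2 .
\]
The substitution $g_1=v^{\kappa_0/2}(1-v)^{-\kappa_1/2}u(v)$ leads to the hypergeometric equation
\[
v(1-v)u''+\big(\tfrac12+\kappa_0-(1+2\kappa_-)v\big)u'-(\kappa_-^2-\delta^2)u=0,
\]
which yields the first row. The second follows from the symmetry $(g_1,g_2,\kappa)\mapsto(-g_2,g_1,-\kappa)$. The determinant of $F$ is constant, and letting $v\to0$ shows that it is $1$.

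By analyticity it suffices to find $M$ for real nonzero $\kappa_0,\kappa_1$ near $0$. The monodromy of $L$ around $\phi=0$ is $\diag(e^{2\pi\ii\kappa_0},e^{-2\pi\ii\kappa_0})$, so $M$ is diagonal by \eqref{wall}. By Gauss's summation formula and Euler's transformation, the limit
\[
C=\lim_{v\to1}F\diag\big((1-v)^{\kappa_1/2},(1-v)^{-\kappa_1/2}\big)
\]
has the entries
\[
C_{11}=\frac{\Gamma(\frac12+\kappa_0)\Gamma(\frac12+\kappa_1)}{\Gamma(\frac12+\delta+\kappa_+)\Gamma(\frac12-\delta+\kappa_+)},\qquad
C_{12}=\frac{\Gamma(\frac12+\kappa_0)\Gamma(\frac12-\kappa_1)}{\Gamma(\delta+\kappa_-)\Gamma(1-\delta+\kappa_-)},
\]
$C_{21}=-C_{12}(-\kappa)$ and $C_{22}=C_{11}(-\kappa)$. The rows of $C^{-1}L$ are the Frobenius solutions at $\phi=\pi$. So $C^TMC$ is diagonal too, again by \eqref{wall}. This means $M_{11}C_{11}C_{12}+M_{22}C_{21}C_{22}=0$, that is,
\[
\frac{M_{11}}{M_{22}}=\frac{\Gamma(\frac12-\kappa_0)^2\,Q(\kappa)}{\Gamma(\frac12+\kappa_0)^2\,Q(-\kappa)}=\frac{A(\kappa)}{A(-\kappa)} .
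\]
By \eqref{det} we have $M_{11}M_{22}=c(\kappa)/4\pi^2=A(\kappa)A(-\kappa)$. Both entries are positive for $\kappa$ near $0$, so $M_{11}=A(\kappa)$ and $M_{22}=A(-\kappa)$.
\end{proof}

For $\kappa_0=\kappa_1$ this is the weight of \cite{D14}, with the same constant. The rectangle of positivity agrees with the one found algebraically in \cite{ES}.

\begin{thebibliography}{99}

\bibitem{AK} Andersen H.H., Kulkarni U., Sum formulas for reductive algebraic groups, \textit{Adv. Math.} \textbf{217} (2008), 419--447.

\bibitem{BE} Bezrukavnikov R., Etingof P., Parabolic induction and restriction functors for rational Cherednik algebras, \textit{Selecta Math. (N.S.)} \textbf{14} (2009), 397--425.

\bibitem{DP} De Concini C., Procesi C., Hyperplane arrangements and holonomy equations, \textit{Selecta Math. (N.S.)} \textbf{1} (1995), 495--535.

\bibitem{D13} Dunkl C.F., Vector-valued polynomials and a matrix weight function with $B_2$-action, I and II, \textit{SIGMA} \textbf{9} (2013), 007 and 043.

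\bibitem{D14} Dunkl C.F., Vector polynomials and a matrix weight associated to dihedral groups, \textit{SIGMA} \textbf{10} (2014), 044.

\bibitem{DO} Dunkl C.F., Opdam E.M., Dunkl operators for complex reflection groups, \textit{Proc. London Math. Soc.} \textbf{86} (2003), 70--108, arXiv:math/0108185.

\bibitem{Et} Etingof P., A uniform proof of the Macdonald--Mehta--Opdam identity for finite Coxeter groups, \textit{Math. Res. Lett.} \textbf{17} (2010), 275--282.

\bibitem{ES} Etingof P., Stoica E., Unitary representations of rational Cherednik algebras (with an appendix by S.~Griffeth), \textit{Represent. Theory} \textbf{13} (2009), 349--370, arXiv:0901.4595.

\bibitem{GP} Geck M., Pfeiffer G., \textit{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GGOR} Ginzburg V., Guay N., Opdam E., Rouquier R., On the category $\mathcal O$ for rational Cherednik algebras, \textit{Invent. Math.} \textbf{154} (2003), 617--651.

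\bibitem{Gr} Griffeth S., Unitary representations of cyclotomic rational Cherednik algebras, arXiv:1106.5094.

\bibitem{GJ} Griffeth S., Juteau D., $W$-exponentials, Schur elements, and the support of the spherical representation of the rational Cherednik algebra, arXiv:1707.08196.

\bibitem{Op} Opdam E.M., Some applications of hypergeometric shift operators, \textit{Invent. Math.} \textbf{98} (1989), 1--18.

\bibitem{SA} Shelley-Abrahamson S., The Dunkl weight function for rational Cherednik algebras, \textit{Selecta Math. (N.S.)} \textbf{26} (2020), Paper 8, arXiv:1803.00440.

\end{thebibliography}

\end{document}
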